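\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\state}{{\sf X}}
\newcommand{\clB}{{\cal B}}
\newcommand{\clA}{{\cal A}}
\newcommand{\ind}{{\mathbb I}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Drift Conditions from the Spectral Gap\\
of Non-Reversible Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontoyiannis and Meyn showed that, when a $\psi$-irreducible, aperiodic
Markov chain has a spectral gap in $L_2(\pi)$, each $h\in L_2$ is dominated
by an integrable Lyapunov function. We show that the Lyapunov function can
be as integrable as $h$, that the small set $C$ can be prescribed, and that
the drift rate is governed by the least singular value $\gamma$ of $I-P$ on
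functions of mean zero. For $h\in L_p$, $1<p<\infty$, every rate below
$\gamma\min\{\pi(C)/2,\,2/p,\,2-2/p\}$ is attained by a Lyapunov function in
$L_p$. The last two terms are best possible. The best constant in the first
term is 1 for reversible chains; for general chains it tends to
$0.6366\ldots$, the norm of the Volterra operator, as $\pi(C)\to0$. For
$p=2$ we construct comparable Lyapunov functions for the chain and its time
reversal, with explicit constants, and show that their drift rates determine
$\gamma$ up to a universal factor. Finally, for all $1\le q\le p\le\infty$,
we identify the chains for which every $h\in L_p$ is dominated by a Lyapunov
function in $L_q$.
\end{abstract}

\section{Introduction and Main Results}

The stability of a Markov chain is usually expressed either by a spectral
gap in $L_2$ or by a drift inequality for a Lyapunov function. The two are
equivalent for reversible chains \cite{RR,RT}. Kontoyiannis and Meyn
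\cite{KM} proved that, without reversibility, the gap still implies the
drift inequality, but not conversely. In this paper we determine how strong
a drift inequality the gap provides.

Let $\{X(n)\}$ be a discrete-time Markov chain on a space $\state$ with a
countably generated $\sigma$-algebra $\clB$. It has transition kernel $P$
and an invariant probability measure $\pi$. We write $L_p=L_p(\pi)$, and use
$\|\cdot\|_p$ for the norms of both functions and operators. Functions are
real, $p'$ is the exponent conjugate to $p$, and $\Pi(x,\cdot)=\pi$. We
exclude the trivial case in which $L_2$ contains only constants. Since the
letter $\pi$ is taken, the number $3.14159\ldots$ is denoted by $\varpi$.

\subsection{Geometric ergodicity}

The drift inequality in question is
\begin{equation}
PV\le(1-\delta)V+b\,\ind_C,
\tag{V4}
\end{equation}
where $V:\state\to[1,\infty]$ is finite $\pi$-a.e., $\delta\in(0,1)$ and
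$b<\infty$. We call $\delta$ the {\em drift rate}. A set $C$ is {\em small}
if $P^n(x,\cdot)\ge\nu$ for all $x\in C$, for some $n\geq1$ and some nonzero
measure $\nu$. If (V4) holds with a small set, then $V$ is a {\em Lyapunov
function}. It {\em dominates} $h$ if $|h|\le V$.

We use two facts about $\psi$-irreducible, aperiodic chains
\cite[Theorems~5.2.2 and~15.0.1]{MT}. There is a small set of positive
$\pi$-measure. Also, if $V$ is a Lyapunov function, then $\pi(V)<\infty$ and
there are $B<\infty$ and $\rho<1$ such that
\begin{equation}
|P^nF(x)-\pi(F)|\le B\rho^nV(x)
\quad\mbox{whenever $|F|\le V$, $V(x)<\infty$, $n\ge0$.}
\label{e:geo}
\end{equation}
Such a chain is {\em geometrically ergodic} if it has a Lyapunov function,
and it has a {\em spectral gap in $L_2$} if $\|P^n-\Pi\|_2\to0$.

Theorem~1.3 of \cite{KM} says that, for a $\psi$-irreducible, aperiodic
chain with a spectral gap in $L_2$, every $h\in L_2$ is dominated by a
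Lyapunov function in $L_1$. There the set $C$ and the rate $\delta$ depend
on $h$, and $\delta$ is not estimated. Lyapunov functions with a finite
moment of any prescribed order are also known to exist \cite{RR,GLR}, but
they need not dominate a given $h$.

\subsection{Drift rates}

Our bounds are in terms of the {\em singular value gap},
\[
\gamma:=\inf\{\|f-Pf\|_2\;:\;\pi(f)=0,\ \|f\|_2=1\}\in[0,2],
\]
studied by Chatterjee \cite{Cha}; see also \cite{EL,Xu}. Since
$\|f-P^nf\|_2\le n\|f-Pf\|_2$, we have $\gamma\ge(1-\|P^n-\Pi\|_2)/n$ for
every $n$. So a spectral gap in $L_2$ implies $\gamma>0$. Define
\[
\Lambda(a):=\max\Big\{\frac a2,\;\;\frac{2a}{\varpi}\big(1-3\sqrt a\big),\;\;
1-2\sqrt{1-a}\Big\},\qquad 0<a\le1 .
\]
The main result needs no irreducibility assumption.

\begin{theorem}
\label{t:main}
Suppose that $\gamma>0$. Let $1<p<\infty$, let $C$ be any set with
$a=\pi(C)>0$, and let $\delta\in(0,1)$ satisfy
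\begin{equation}
\delta<\gamma\,\min\Big\{\Lambda(a),\;\frac2p,\;\frac2{p'}\Big\}.
\label{e:range}
\end{equation}
Then, for every $h\in L_p$, there are $V\ge1\vee|h|$ and $b$ satisfying
{\rm (V4)} at every point of $\state$, with
\[
\|V\|_p+b\le K\,\|1\vee|h|\|_p .
\]
The constant $K$ depends only on $\gamma,a,p$ and $\delta$. If the chain is
reversible, $\Lambda(a)$ may be replaced by $a$.
\end{theorem}

With $p=2$ and $C$ small, this improves the theorem of \cite{KM} in three
ways: $V$ is in $L_2$, any small set of positive measure works for all $h$,
and any rate $\delta<\gamma\pi(C)/2$ is allowed.

\begin{proposition}
\label{t:sharp}
Let $0<a<1$ and $1<p<\infty$. Theorem~\ref{t:main} fails, even for
irreducible, aperiodic chains on a countable space, if the minimum in
\eqref{e:range} is replaced by any number larger than
\[
\min\Big\{a,\;\frac{2a}{\varpi(1-a)},\;\frac2p,\;\frac2{p'}\Big\}.
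\]
For reversible chains it fails with any number larger than $a$.
\end{proposition}

Thus \eqref{e:range} is the exact range whenever
$\min\{2/p,2/p'\}\le\Lambda(a)$. It is asymptotically exact as $a\to0$ and
as $a\to1$, and it is never off by more than a factor of two. For sets of
small measure the best guaranteed rate is $(2/\varpi+o(1))\gamma\pi(C)$, so
dropping reversibility costs precisely the factor $2/\varpi$. We do not
determine the best function of $a$ between the two endpoints. In particular,
we do not know whether $2a/\varpi$ is admissible for every $a$.

The closest earlier results concern hitting times. For reversible chains, it
is classical that the hitting time of $C$ has an exponential tail of rate at
least $\gamma\pi(C)$ \cite[Chapter~3]{AF}. Exponential moments of hitting
times, and from them Lyapunov functions, are derived from a Poincar\'e
inequality in \cite{CGZ,Kul} and from a hypocoercive estimate in \cite{Mon}.
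Hermon \cite{Her} compares relaxation times with mean hitting times of large
sets, up to absolute constants, and also treats non-reversible chains. Note
that the Poincar\'e constant can be far smaller than $\gamma$: for the lazy
one-way walk on a cycle of length $n$, they have orders $n^{-2}$ and
$n^{-1}$, respectively.

\subsection{Time reversal}

A drift inequality for $P$ alone gives no lower bound on $\gamma$; see
\cite[Theorem~1.4]{KM} and the remarks after Theorem~\ref{t:pq}. Let $P^*$
be the adjoint of $P$ with respect to $\pi$, that is, the transition
operator of the time-reversed chain. Kulik \cite{Kul}, and Taghvaei and
Mehta \cite{TM}, obtained convergence in $L_2$ from conditions on both $P$
and $P^*$, with comparable or equal Lyapunov functions. The next result
constructs such a pair with explicit constants. It also shows that the drift
rates of such pairs determine $\gamma$ up to a universal factor.

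\begin{theorem}
\label{t:two}
{\rm (i)} Suppose that $\gamma>0$, $\pi(C)>0$ and $\|h\|_2\le1$, and put
\[
\delta=2^{-12}\gamma\,\pi(C),\qquad b=\gamma/32 .
\]
There are $V,W\ge1\vee\sqrt\delta\,|h|$, with $V/8\le W\le8V$ and
$\|V\|_2,\|W\|_2\le8$, such that {\rm (V4)} holds everywhere and
$P^*W\le(1-\delta)W+b\,\ind_C$ holds $\pi$-a.e.

{\rm (ii)} Conversely, let $\delta\in(0,1)$ and $M\geq1$. Suppose that for
every $C$ with $\pi(C)\ge1/2$ there are a.e.\ finite $V,W\ge1$, with
$V/M\le W\le MV$, such that $PV\le(1-\delta)V$ and $P^*W\le(1-\delta)W$
a.e.\ on $C^c$. Then $\gamma\ge\delta/M$.
\end{theorem}

The numerical constants in (i) are not optimized. The orders of $\delta$, of
$b$, and of the factor $\sqrt\delta$ cannot be improved, as noted after the
proof.

\subsection{Integrability}

For $1\le q\le p\le\infty$, say that the chain has property $D(p,q)$ if
every $h\in L_p$ is dominated by a Lyapunov function in $L_q$.

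\begin{theorem}
\label{t:pq}
Suppose that the chain is $\psi$-irreducible and aperiodic.
\begin{enumerate}
\item[\rm(i)] For $1<p<\infty$, $D(p,p)$ holds if and only if the chain has
a spectral gap in $L_2$.
\item[\rm(ii)] For $q<p$, $D(p,q)$ holds if and only if the chain is
geometrically ergodic.
\item[\rm(iii)] $D(\infty,\infty)$ holds if and only if
$\|P^n-\Pi\|_\infty\to0$, and $D(1,1)$ holds if and only if
$\|P^{*n}-\Pi\|_\infty\to0$.
\end{enumerate}
\end{theorem}

The conclusion of \cite[Theorem~1.3]{KM} is $D(2,1)$. By (ii) it does not
require a spectral gap in $L_2$. By (i), the gap is exactly what is needed
to have $V\in L_2$. The proof of (i) also recovers the known fact that, for
these chains, the gap is equivalent to $\gamma>0$; see \cite{CL}. The
possibility of dominating $h^2$ for every $h\in L_2$ is discussed in
\cite[Section~3]{KM}. This is $D(1,1)$, so it holds precisely when the
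reversed chain is uniformly ergodic, up to null sets.

\medskip

In Section~\ref{s:spectra} we estimate the Green operator of the chain
killed on a set. The four results above are proved in
Section~\ref{s:proofs}.

\section{Spectra and Hitting Times}
\label{s:spectra}

Throughout this section $\gamma>0$, and relations between functions hold
$\pi$-a.e. Write $L=I-P$, $\ip fg=\pi(fg)$ and
$\Var(f)=\|f-\pi(f)\|_2^2$. The symbol $\ind_A$ also denotes multiplication
by the indicator of $A$.

Both $P$ and $P^*$ are positive contractions on every $L_p$, and they
preserve constants. Hence $\ip{f}{Lf}\ge0$ and $\pi(Lf)=0$. A contraction on
a Hilbert space has the same fixed points as its adjoint, so $L$ is
invertible on the functions of mean zero. It follows that $P^*$ has the same
singular value gap as $P$, and the lemmas below apply to both.

For $\alpha>0$, the resolvent
$R_\alpha=(\alpha+L)^{-1}=\sum_{n\ge0}(1+\alpha)^{-n-1}P^n$ is a positive
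operator. It equals $1/\alpha$ on constants. On functions of mean zero its
norm is at most $1/\gamma$, because $\|(\alpha+L)f\|_2\ge\|Lf\|_2$.
Therefore,
\begin{equation}
\|\ind_AR_\alpha\ind_A\|_2\le\frac{\pi(A)}\alpha+\frac1\gamma,
\qquad A\in\clB.
\label{e:res}
\end{equation}
Let $R$ be the Markov operator $\gamma R_\gamma$. The first lemma gives two
substitutes for the Poincar\'e inequality.

\begin{lemma}
\label{t:var}
For $u\in L_2$,
\begin{align}
\gamma\Var(u)&\le2\ip u{RLu},\label{e:var1}\\
\gamma\Var(u)&\le16\ip u{(Lu)_+}\qquad\mbox{if $u\ge0$.}\label{e:var2}
\end{align}
\end{lemma}

\begin{proof}
Let $y=Ru$, so that $RLu=Ly=\gamma(u-y)$ and $\Var(y)\le\|u-y\|_2^2$. Since
$u-y$ has mean zero,
\[
\Var(u)=\Var(y)+2\ip y{u-y}+\|u-y\|_2^2\le2\ip u{u-y},
\]
which is \eqref{e:var1}.

Now let $u\ge0$ and $z=(2u-y)_+$, so that $0\le z\le2u$. Where $z>0$ we have
$Lz\le L(2u-y)$. Hence
\[
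0\le\ip z{Lz}+\ip y{Ly}\le2\ip z{Lu}-\ip{z-y}{Ly}
\le4\ip u{(Lu)_+}-\gamma\ip{z-y}{u-y}.
\]
The product $(z-y)(u-y)$ equals $2(u-y)^2$ where $y\le2u$, and $y(y-u)$
elsewhere. In both cases it is at least $(u-y)^2$. So
$\gamma\|u-y\|_2^2\le4\ip u{(Lu)_+}$. The triangle inequality gives
$\Var(u)\le4\|u-y\|_2^2$, and \eqref{e:var2} follows.
\end{proof}

The constant $2/\varpi$ comes from the next lemma. Its proof adapts the
Pr\"ufer substitution of Sturm--Liouville theory.

\begin{lemma}
\label{t:prufer}
Let $m$ be a finite measure on a space $C$, and let $S$ be a nonnegative
kernel on $C$ with $S1\le r$ and $mS\le rm$ for some $r<1$. Let $S^*$ be its
adjoint in $L_2(m)$. Then
\[
m(C)\le\frac\varpi2\,\|(I-S)^{-1}\|_{L_2(m)}\int(1-S^*1)\,dm .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality $\|S\|\le r$, so $\Gamma=(I-S)^{-1}$ is
bounded and positive. Fix $0<s<1/\|\Gamma\|$. A Neumann series gives
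$f,g\ge1$ in $L_2(m)$ with $f=\Gamma(sg+1)$ and $g=\Gamma^*(sf+1)$. Thus
\[
sg\le f-Sf,\qquad sf\le g-S^*g .
\]
Write $f=\varrho\sin\theta$ and $g=\varrho\cos\theta$, with $\varrho\geq1$
and $0<\theta<\varpi/2$. Multiply the two inequalities by the bounded
functions $g/\varrho^2$ and $f/\varrho^2$, respectively, then add and
integrate. Since $\varrho(x)/\varrho(y)+\varrho(y)/\varrho(x)\ge2$, we get
\begin{equation}
s\,m(C)\le\int\sin2\theta\,dm
-\iint2\cos\theta(x)\sin\theta(y)\,m(dx)S(x,dy).
\label{e:angle}
\end{equation}
On $[0,\varpi/2]$ let $\Phi(t)=\sin t\cos t-t$ and $\Psi(t)=\sin t\cos t+t$.
Then $\Phi\le0$, $\Psi\le\varpi/2$ and $\Phi(t)+\Psi(t)=\sin2t$. Moreover,
\[
2\cos t\sin t'\ge\Phi(t)+\Psi(t').
\]
Indeed, the difference of the two sides vanishes at $t'=t$, and its
derivative in $t'$ is $2\cos t'(\cos t-\cos t')$, which has the sign of
$t'-t$. Substituting in \eqref{e:angle},
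\[
s\,m(C)\le\int\Phi(\theta)(1-S1)\,dm+\int\Psi(\theta)(1-S^*1)\,dm
\le\frac\varpi2\int(1-S^*1)\,dm .
\]
Now let $s\uparrow1/\|\Gamma\|$.
\end{proof}

For $A\in\clB$, let $T_A=\ind_{A^c}P\ind_{A^c}$ be the kernel of the chain
killed on $A$, with the convention $T_A^0=\ind_{A^c}$. Its Green operator is
$G_A=\sum_{n\ge0}T_A^n$. In particular, $G_A1$ is the mean hitting time of
$A$.

\begin{lemma}
\label{t:green}
If $a=\pi(C)>0$, then $\|G_C\|_2\le1/(\gamma\Lambda(a))$. For a reversible
chain, $\|G_C\|_2\le1/(\gamma a)$.
\end{lemma}

\begin{proof}
We may assume that $a<1$. Let $f\ge0$ be a nonzero function in $L_2$ that
vanishes on $C$, and let $u$ be a partial sum of the series $G_Cf$. Then
$u\ge0$, $u=0$ on $C$, and $Lu\le f$. Normalize so that $\|u\|_2=1$, and
write $\|f\|_2=\gamma d$. It suffices to show that $d\ge\Lambda(a)$, and
that $d\ge a$ in the reversible case.

{\em First bound.} The Cauchy--Schwarz inequality gives $\pi(u)^2\le1-a$.
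Together with \eqref{e:var1},
\begin{equation}
a\le\Var(u)\le\frac2\gamma\ip u{Rf}\le2d .
\label{e:first}
\end{equation}
For a reversible chain, the spectral theorem gives instead
$a\le\Var(u)\le\ip u{Lu}/\gamma\le d$.

{\em Second bound.} We may assume that $d\le a\le1/9$. Put
$\alpha=\gamma\sqrt a$ and $Q=P/(1+\alpha)$. Define the first-return kernel
$S$ on $C$ and the function $w$ by
\[
S=\sum_{n\ge0}\ind_CQ(\ind_{C^c}Q)^n\ind_C,\qquad
w=\sum_{n\ge0}(\ind_{C^c}Q^*)^n\ind_C .
\]
Then $0\le w\le1$, $w=1$ on $C$, and $w=Q^*w$ on $C^c$. On $C$ we have
$S^*1=Q^*w\le1/(1+\alpha)$, and likewise $S1\le1/(1+\alpha)$. The function
\[
k:=(\alpha+L^*)w=(1+\alpha)\ind_C(1-S^*1)
\]
is nonnegative and vanishes on $C^c$. Write $\pi(k)=\alpha\pi(w)=\gamma j$.

Decomposing paths at their visits to $C$ shows that
$(I-S)^{-1}=(1+\alpha)\ind_CR_\alpha\ind_C$. So Lemma~\ref{t:prufer}, with
$m$ the restriction of $\pi$ to $C$, and \eqref{e:res} give
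\begin{equation}
a\le\frac\varpi2\,(1+\sqrt a)\,j .
\label{e:cap}
\end{equation}

Next we compare $j$ with $d$. Since $\ip ku=0$ and $\pi(Lu)=0$,
\[
\alpha\ip wu=-\ip w{Lu}=\ip{1-w}{Lu}\le\pi(f)\le\gamma d .
\]
Since $L^*w\le k$ and $0\le w\le1$, inequality \eqref{e:var1} for $P^*$
gives $\Var(w)\le2j$. By \eqref{e:first}, $\Var(u)\le2d$ and
$\pi(u)\ge\pi(u)^2\ge1-2a$. Hence
\[
\gamma d\ge\alpha\pi(w)\pi(u)-2\alpha\sqrt{jd}
\ge\gamma j(1-2a)-\gamma\sqrt a\,(j+d).
\]
As $1-\sqrt a-2a=(1+\sqrt a)(1-2\sqrt a)$, this says that
$d\ge(1-2\sqrt a)j$. With \eqref{e:cap},
\[
d\ge\frac{2a}\varpi\cdot\frac{1-2\sqrt a}{1+\sqrt a}
\ge\frac{2a}\varpi\big(1-3\sqrt a\big).
\]

{\em Third bound.} Put $\epsilon=\sqrt{1-a}$ and $\alpha=\gamma\epsilon$. We
have $u\le R_\alpha(\alpha u+f)$, and both $u$ and $f$ vanish on $C$. So
\eqref{e:res} with $A=C^c$ gives $1\le(1+\epsilon)(\epsilon+d)$, whence
$d\ge1-2\epsilon$.
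\end{proof}

For $0<\delta<1$ define
\[
H_A^\delta:=\sum_{n\ge0}(1-\delta)^{-n-1}T_A^n=\sum_{i\ge0}\delta^iG_A^{i+1},
\]
where the two series of positive operators agree by the binomial series.
Lemma~\ref{t:green} gives
\begin{equation}
\|H_A^\delta\|_2\le\frac1{\gamma\Lambda(\pi(A))-\delta}
\qquad\mbox{if $\delta<\gamma\Lambda(\pi(A))$.}
\label{e:H2}
\end{equation}
We will also use the following comparison principle. If $H_A^\delta$ is
bounded on $L_q$, and $z,e\ge0$ are in $L_q$, then
\begin{equation}
z=0\ \mbox{on $A$},\quad(1-\delta)z\le Pz+e\ \mbox{on $A^c$}
\quad\Longrightarrow\quad z\le H_A^\delta e .
\label{e:comp}
\end{equation}
To see this, iterate the inequality. The remainder $(1-\delta)^{-n}T_A^nz$
tends to zero a.e., because $H_A^\delta z$ is finite a.e.

\begin{lemma}
\label{t:Lp}
Let $p,a,\delta$ be as in Theorem~\ref{t:main}. There are $\eta>0$ and
$K_*<\infty$, depending only on $\gamma,a,p,\delta$, such that
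$\|H_A^\delta\|_p\le K_*$ whenever $a-\eta\le\pi(A)\le a$.
\end{lemma}

\begin{proof}
All constants below depend only on $\gamma,a,p,\delta$. Apart from
\eqref{e:H2}, we use only that $\Lambda$ is continuous and $\Lambda(1)=1$.
So the proof also covers reversible chains, with $\Lambda(t)$ replaced by
$t$.

Let $\beta=\min\{2/p,2/p'\}$. Since $\delta<\beta\gamma$, there is
$\delta_1\in(0,\min\{\gamma,1\})$ with $(1-\delta_1)^\beta<1-\delta$. Indeed,
if $\gamma\le1$ take $\delta_1$ close to $\gamma$, and otherwise take it
close to 1. By \eqref{e:H2} there are $\epsilon>0$ and $K_0$ such that
$\|T_E^n\|_2\le K_0(1-\delta_1)^n$ for all $n$, whenever
$\pi(E)\ge1-\epsilon$. Now $T_E$ is a contraction on $L_1$ and on
$L_\infty$. So the Riesz--Thorin theorem gives
$\|T_E^n\|_q\le K_0^\beta(1-\delta_1)^{\beta n}$ for $q\in\{p,p'\}$, and
therefore $\|H_E^\delta\|_q\le K_1$.

Let $q\in\{p,p'\}$, and let $u,e\ge0$ in $L_q$ satisfy
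$(1-\delta)u\le Pu+e$. Put $t=\pi(u)/\epsilon$, $E=\{u\le t\}$ and
$z=(u-t)_+$. Then $\pi(E)\ge1-\epsilon$, and $(1-\delta)z\le Pz+\delta t+e$
on $E^c$. By \eqref{e:comp}, $u\le t+H_E^\delta(\delta t+e)$, so that
\begin{equation}
\|u\|_q\le K_2\big(\pi(u)+\|e\|_q\big).
\label{e:apriori}
\end{equation}
The same holds with $P^*$ in place of $P$.

By \eqref{e:H2}, we can choose $\eta$ and $K_3$ so that
$\|H_A^\delta\|_2\le K_3$ when $a-\eta\le\pi(A)\le a$. Apply
\eqref{e:apriori} for $P^*$, with $q=p'$ and $e=1$, to the partial sums of
$(H_A^\delta)^*1$. Their means are at most $K_3$, so
$\|(H_A^\delta)^*1\|_{p'}\le K_4:=K_2(K_3+1)$. Finally, let $e\ge0$ be in
$L_p$, and let $u$ be a partial sum of $H_A^\delta e$. Then
$\pi(u)\le\ip{(H_A^\delta)^*1}e\le K_4\|e\|_p$, and \eqref{e:apriori} gives
$\|u\|_p\le K_2(K_4+1)\|e\|_p$.
\end{proof}

\section{Proofs}
\label{s:proofs}

We begin with the main result. The function $Ph$ may be unbounded on $C$, so
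the construction cannot simply stop the chain on $C$. It uses instead
slightly smaller sets, over which Lemma~\ref{t:Lp} is uniform.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\eta$ and $K_*$ from Lemma~\ref{t:Lp}. Put $\phi=1\vee|h|$,
$M=(1+K_*)\|\phi\|_p$ and $b=M/\eta$. Define functions
$u_n:\state\to[1,\infty]$ by
\[
u_0=\phi,\qquad u_{n+1}=\phi+\frac{(Pu_n-b\,\ind_C)_+}{1-\delta}.
\]
They belong to $L_p$ and increase with $n$.

We show by induction that $\|u_n\|_p\le M$. Assume this for some $n$, and
let $A=C\cap\{Pu_n\le b\}$. By Markov's inequality, $a-\eta\le\pi(A)\le a$.
The function $z=u_{n+1}-\phi$ is nonnegative, vanishes on $A$, and satisfies
\[
(1-\delta)z\le Pu_n\le Pu_{n+1}=Pz+P\phi .
\]
By \eqref{e:comp} and Lemma~\ref{t:Lp}, $\|z\|_p\le K_*\|\phi\|_p$. Hence
$\|u_{n+1}\|_p\le M$.

Let $V=\lim u_n$. By monotone convergence, $\|V\|_p\le M$ and
$(1-\delta)V\ge PV-b\,\ind_C$ at every point.
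\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:sharp}]
We give three examples, and in each we bound the rates $\delta$ for which
the conclusion of Theorem~\ref{t:main} can hold.

{\em The bound $a$.} Take two states, one of which forms the set $C$ and has
mass $a$, and let $P=(I+\Pi)/2$. This chain is reversible and has
$\gamma=1/2$. The other state is held with probability $1-a/2$, so (V4) at
that state forces $\delta\le\gamma a$.

{\em The bound $2a/(\varpi(1-a))$.} On $\{0,\dots,n\}$ let
\begin{equation}
P(0,0)=1-\lambda,\qquad P(0,n)=\lambda,\qquad P(x,x-1)=1\quad(x\ge1).
\label{e:loop}
\end{equation}
Then $\pi(x)=\lambda\pi(0)$ for $x\ge1$. Take $n$ large,
$\lambda=a/(n(1-a))$ and $C=\{1,\dots,n\}$, so that $\pi(C)=a$. At the state
0, (V4) forces $\delta\le\lambda$. The discrete Wirtinger inequality
\cite{FTT} states that
\[
\sum_{x=1}^n\big(f(x)-f(x-1)\big)^2
\ge4\sin^2\Big(\frac\varpi{4n+2}\Big)\sum_{x=1}^n\big(f(x)-f(0)\big)^2 .
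\]
Since $\Var(f)\le\|f-f(0)\|_2^2$, it gives $\gamma\ge2\sin(\varpi/(4n+2))$.
Hence $\limsup_{n}\lambda/\gamma\le2a/(\varpi(1-a))$.

{\em The bounds $2/p'$ and $2/p$.} On $\{0,1,2,\dots\}$ let $P(x,x+1)=r$ and
$P(x,0)=1-r$, where $1/2\le r<1$. Then $\pi(x)=(1-r)r^x$, and there are sets
of every measure $a$. The reversed chain has $P^*(0,\cdot)=\pi$ and
$P^*(x,x-1)=1$ for $x\ge1$. If $\pi(f)=0$, then
\[
\|Pf\|_2^2=\Var(Pf)\le r^2\sum_x\pi(x)f(x+1)^2\le r\|f\|_2^2 .
\]
So both chains have $\gamma\ge1-\sqrt r$.

The function $h(x)=r^{-x/p}(1+x)^{-2}$ is in $L_p$. Suppose that $V\in L_p$
dominates $h$ and satisfies (V4). Then $V(x)\le c\,r^{-x/p}$ for some $c$,
and
\[
r^nh(x+n)\le P^nV(x)\le c(1-\delta)^nr^{-x/p}+b/\delta .
\]
Take $x=n^2$, multiply by $r^{x/p}$, and compare exponential rates in $n$.
This gives $\delta\le1-r^{1/p'}$. For the reversed chain the left-hand side
is replaced by $h(x-n)$, which gives $\delta\le1-r^{1/p}$. Divided by
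$1-\sqrt r$, these bounds tend to $2/p'$ and $2/p$ as $r\to1$.
\end{proof}

The pair in Theorem~\ref{t:two} is obtained from two coupled obstacle
problems, in which each function must stay above one eighth of the other.

\begin{proof}[Proof of Theorem~\ref{t:two}]
(i) Put $\kappa=\gamma/256$, so that $\kappa\pi(C)=16\delta$ and
$b=8\kappa$. Let
\[
k=\delta+\kappa\ind_C,\qquad\clA=L+k,\qquad N(u)=\ip u{\clA u}^{1/2}.
\]
Note that $k\le1$, $\pi(k)=17\delta$ and $\pi(ku^2)\le N(u)^2$. We need two
estimates.

First, let $u\ge0$ and $\clA u\ge0$. Then $(Lu)_+\le\clA u$, so
\eqref{e:var2} gives the first of the bounds
\begin{equation}
\Var(u)\le\frac{N(u)^2}{16\kappa},\qquad
\|u\ind_C\|_2^2\le\frac{N(u)^2}\kappa,\qquad
\|u\|_2^2\le\frac{N(u)^2}{8\delta}.
\label{e:three}
\end{equation}
The second is immediate. For the third, use
$\sqrt{\pi(C)}\,\pi(u)\le\|u\ind_C\|_2+\Var(u)^{1/2}$ to get
$\pi(C)\|u\|_2^2\le(\frac{25}{16}+\frac1{16})N(u)^2/\kappa$. The same bounds
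hold if $\clA^*u\ge0$.

Second, let $f=\clA u\ge0$ and $g=\clA^*v\ge0$. The operator
$G=\clA^{-1}=\sum_{n\geq0}((1+k)^{-1}P)^n(1+k)^{-1}$ preserves positivity,
and $G+G^*$ is positive semidefinite. As in the classical energy inequality
of potential theory, the Cauchy--Schwarz inequality for $G+G^*$ gives
\begin{equation}
\ip{\clA u}v=\ip f{G^*g}\le\ip f{(G+G^*)g}\le2N(u)N(v).
\label{e:energy}
\end{equation}

Now let $\phi=\sqrt\delta\,|h|$ and $F(u)=2\delta u+\kappa\ind_C(u-8)_+$.
Starting from $u_0=v_0=0$, define $u_{n+1}$ and $v_{n+1}$ as the solutions
in $L_2$ of
\begin{align*}
u&=\max\Big\{1,\;\phi,\;\frac{v_n}8,\;\frac{Pu+F(u_n)}{1+k}\Big\},\\
v&=\max\Big\{1,\;\phi,\;\frac{u_n}8,\;\frac{P^*v+F(v_n)}{1+k}\Big\}.
\end{align*}
Each right-hand side is a strict contraction in the unknown, so the
solutions exist and are unique. Each is also nondecreasing in the unknown
and in $(u_n,v_n)$, so both sequences increase. Moreover,
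$\clA u_{n+1}\ge F(u_n)\ge0$ and $\clA^*v_{n+1}\ge F(v_n)\ge0$.

We claim that $N(u_n),N(v_n)\le20\sqrt\delta$ for all $n$. Assume this for
some $n$, and write $u=u_{n+1}$, $f=\clA u$ and $N(u)=t\sqrt\delta$. Then
$0\le f\le2u$. At each point one of the four terms attains the maximum, and
where it is the last one, $f=F(u_n)$. Hence
\[
fu\le f+2\phi^2+\tfrac18fv_n+2\delta u_nu+\kappa\ind_C(u_n-8)_+u .
\]
We bound the integrals of the five terms in turn.
\begin{itemize}
\item $\pi(f)=\pi(ku)\le\sqrt{\pi(k)}\,N(u)=\sqrt{17}\,t\delta$.
\item $2\pi(\phi^2)\le2\delta$.
\item $\frac18\ip f{v_n}\le5t\delta$, by \eqref{e:energy}.
\item $2\delta\ip{u_n}u\le5t\delta$, by the third bound in \eqref{e:three}.
\item That bound also gives $\pi(u_n)\le\|u_n\|_2\le\sqrt{50}<8$, so
$\|(u_n-8)_+\|_2^2\le\Var(u_n)$. By the first two bounds in \eqref{e:three},
the last term has integral at most $5t\delta$.
\end{itemize}
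Thus $t^2\le2+(15+\sqrt{17})t$, which forces $t\le20$. The same argument
applies to $v_{n+1}$, and the claim follows.

The limits $V=\lim u_n$ and $W=\lim v_n$ therefore exist in $L_2$ and have
norm at most 8. They satisfy $V,W\ge1\vee\phi$ and $V/8\le W\le8V$. The
inequality $\clA V\ge F(V)$ reads
\[
PV\le(1-\delta)V+\kappa\ind_C\min\{V,8\}\le(1-\delta)V+b\,\ind_C ,
\]
and similarly for $W$ and $P^*$.

So far these relations hold on a set $\state_0$ of full measure. Let
$\state_{i+1}=\{x\in\state_i:P(x,\state_i)=1\}$. The intersection of these
sets is absorbing and has full measure. Setting $V=W=\infty$ outside it
makes (V4) hold everywhere.

(ii) Let $\pi(C)\ge1/2$ and $T=T_C$, so that $TV\le(1-\delta)V$ and
$T^*W\le(1-\delta)W$. We apply Schur's test. For $f\in L_2$,
\[
(T^nf)^2\le(T^nV)\,T^n(f^2/V)\le M(1-\delta)^n\,W\,T^n(f^2/V).
\]
Integrating gives $\|T^n\|_2\le M(1-\delta)^n$, so $\|G_C\|_2\le M/\delta$.

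Let $u\in L_2$ have median zero, and take $C=\{u\le0\}$. Then
$u_+\le Tu_++\ind_{C^c}|Lu|$, and iteration gives
$\|u_+\|_2\le(M/\delta)\|\ind_{\{u>0\}}Lu\|_2$. Apply the same bound to
$-u$, and add the squares. This gives
$\Var(u)\le\|u\|_2^2\le(M/\delta)^2\|Lu\|_2^2$. Adding a constant to $u$
changes neither $\Var(u)$ nor $Lu$, so $\gamma\ge\delta/M$.
\end{proof}

In part (i), the order of $\delta$ is optimal by Proposition~\ref{t:sharp}.
Integrating (V4) gives $b\ge\delta/\pi(C)$, so the order of $b$ is optimal
too. For the factor $\sqrt\delta$, take the chain \eqref{e:loop} with
$\lambda=1/n$, $C=\{0\}$ and $h=\sqrt{2n}\,\ind_{\{1\}}$, so that
$\pi(C)=1/2$ and $\|h\|_2=1$. Here (V4) makes $V$ nondecreasing, so
$\|V\|_2\le8$ implies $V(1)\le8\sqrt2$. Thus $V\ge c|h|$ requires
$c\le8/\sqrt n$. This is at most a constant times $\sqrt\delta$, because
$\gamma\ge2\sin(\varpi/(4n+2))$.

\begin{proof}[Proof of Theorem~\ref{t:pq}]
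Write $D=P-\Pi$, so that $D^n=P^n-\Pi$ and
$\|D^n\|_1=\|P^{*n}-\Pi\|_\infty$ for $n\ge1$.

{\em Necessity.} Each property $D(p,q)$ supplies a Lyapunov function, and so
implies geometric ergodicity. If $D(p,p)$ holds, then \eqref{e:geo} shows
that $\sup_nn\|D^nh\|_p<\infty$ for every $h\in L_p$. By the uniform
boundedness principle, $\|D^n\|_p\to0$. This is the assertion for $p=1$ and
$p=\infty$. For $1<p<\infty$, interpolation with
$\|D^n\|_1,\|D^n\|_\infty\le2$ gives $\|D^n\|_2\to0$, an argument due to
Rosenblatt (see \cite{CL}).

{\em Sufficiency in {\rm(i)}.} Apply Theorem~\ref{t:main} to a small set of
positive measure.

{\em Sufficiency in {\rm(ii)} and {\rm(iii)}.} For $n\ge1$, let $M(x,\cdot)$
be the total variation measure of $D^n(x,\cdot)$. Let ${\cal P}_i$ be
successively finer finite partitions that generate $\clB$. Then $M(x,A)$ is
the increasing limit of $\sum_{E\in{\cal P}_i}|D^n(x,A\cap E)|$, so $M$ is a
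kernel. We claim that, for some $n$ and $c$,
\begin{equation}
\|M^j\|_{L_p\to L_q}\le c\,4^{-j},\qquad j\ge0 .
\label{e:M}
\end{equation}

Consider (iii) first. Integrating the formula for $M(x,A)$ gives
$\|M\ind_A\|_1\le\|D^n\|_1\pi(A)$, so $\|M\|_1\le\|D^n\|_1$. Also, $M1$ is
the supremum of $D^nf$ over countably many functions with $|f|=1$, so
$\|M\|_\infty\le\|D^n\|_\infty$. Thus \eqref{e:M} holds for large $n$.

In (ii), let $V_0$ be a Lyapunov function. By \eqref{e:geo},
$MV_0\le B\rho^nV_0$, so $\|M^j\|_{L_\infty\to L_1}\le\pi(V_0)(B\rho^n)^j$.
Since $M\le P^n+\Pi$, we also have $\|M^j\|_r\le2^j$ for all
$r\in[1,\infty]$. With $\beta=1/q-1/p>0$, the Riesz--Thorin theorem gives
\[
\|M^j\|_{L_p\to L_q}\le\pi(V_0)^\beta\big(2(B\rho^n)^\beta\big)^j .
\]
Again \eqref{e:M} holds for large $n$.

Now let $h\in L_p$, and define
\[
U=\sum_{j\ge0}2^jM^j(1\vee|h|),\qquad V=\sum_{i=0}^{n-1}2^{i/n}P^iU .
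\]
By \eqref{e:M}, both are in $L_q$, and $V\ge U\ge1\vee|h|$. At every point,
$MU\le U/2$, and hence $P^nU\le U/2+\pi(U)$. Therefore
$PV\le2^{-1/n}V+2\pi(U)$. This gives (V4) with $\delta=(1-2^{-1/n})/2$,
$b=2\pi(U)$ and $C=\{V\le b/\delta\}$.

It remains to check that $C$ is small. Let $C_0$ be a small set with
$\pi(C_0)>0$. For $x\in C$ and $j\geq1$,
\[
|P^{nj}(x,C_0)-\pi(C_0)|\le M^j1(x)\le2^{-j}U(x)\le2^{-j}b/\delta .
\]
So, for large $j$, we have $P^{nj}(x,C_0)\ge\pi(C_0)/2$ for all $x\in C$.
Since $C_0$ is small, so is $C$.
\end{proof}

\end{document}
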